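\documentclass[DIV=10,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gK}{\mathcal{K}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\swap}{swap}
\DeclareMathOperator{\del}{del}

\title{Green's Relations in \\ Nondeterministic Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

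\begin{abstract}
\noindent
\textbf{Abstract.}
The transition semigroup of a nondeterministic automaton with $n$ states
consists of $n\times n$ Boolean matrices. We determine, asymptotically in the
exponent, how long a chain of $\gR$-, $\gL$- or $\gJ$-classes of such a
semigroup can be. In all three cases the answer is $2^{n^2/8+o(n^2)}$, and the
same holds for the length of a shortest product representing a given element.
The upper bound is valid for arbitrary alphabets. The lower bound is attained
over two letters and in the syntactic semigroup: some automaton has a word of
this length which is syntactically equivalent to no other word. We also show
that two letters can produce $2^{2n^2/3-\bigO(n)}$ classes, whereas a fixed
alphabet never generates more than $2^{(1-\delta)n^2}$ matrices, for an absolute
constant $\delta>0$.
\end{abstract}

\section{Introduction}

The binary relations on a set $Q$ of $n$ \emph{states} form a monoid $\BB_n$
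under composition. Equivalently, $\BB_n$ consists of the $2^{n^2}$ Boolean
matrices of dimension~$n$. Each letter of a nondeterministic finite automaton
(NFA) defines such a relation, and the letters generate the \emph{transition
semigroup} of the automaton. An NFA is thus a very short description of a
semigroup, and one would like to know how complicated this semigroup can be in
terms of~$n$. For deterministic automata, Fleischer and
Kufleitner~\cite{FK17,FK19} studied this question through Green's relations.
We study it for nondeterministic automata.

For a semigroup $S$, let $S^1$ be $S$ with an identity adjoined. Green's
preorders are given by
\[
 s\le_\gR t \iff s\in tS^1,\qquad
 s\le_\gL t \iff s\in S^1t,\qquad
 s\le_\gJ t \iff s\in S^1tS^1 .
\]
The associated equivalences are denoted by $\gR$, $\gL$ and $\gJ$. A first
measure of complexity is the number of their classes. In the deterministic
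case, five letters suffice for $(n-4)^{n-4}$ classes, which is within a
polynomial factor of the number of all transformations~\cite{FK17}. For
relations, it is known that no bounded number of elements generates
$\BB_n$~\cite{Kon11}. Large two-generator subsemigroups were constructed by Kim
and Roush~\cite{KR78}; as far as we know, the best previous lower bound on their
size has exponent $n^2/4+o(n^2)$. We obtain the exponent $2n^2/3-\bigO(n)$, even
for the number of $\gJ$-classes. We also prove that a fixed alphabet, in
contrast to the deterministic case, always loses a constant fraction of the
trivial exponent.

Our main subject is the \emph{$\gK$-height} for $\gK\in\{\gR,\gL,\gJ\}$, which is
the largest number of elements in a strictly descending chain for $\le_\gK$. We
treat it together with the \emph{diameter} with respect to a generating set,
which is the least $d$ such that every element is a product of at most $d$
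generators. A transformation semigroup on $n$ states has $\gR$-height at most
$2^n$, and $\Omega(2^n/n^{9.5})$ is possible over a fixed alphabet~\cite{FK17}.
Panteleev~\cite{Pan15} showed that the largest diameter of such a semigroup is
$2^{n+o(n)}$. The same growth rate is known in two situations involving
relations. If the empty relation is a product of the generators, a shortest such
product has length at most $2^n-1$, and this is attained~\cite{Ryz24}. The
$\gJ$-height of the full monoid $\BB_n$ is exponential, but at most
$2^n$~\cite{Bre91,Kon92}. Jecker~\cite{Jec21} proved that chains of
\emph{regular} $\gJ$-classes of $\BB_n$ have only quadratic length. Related work
concerns triangular Boolean matrices~\cite{RW24} and finite semigroups of
rational matrices~\cite{KR26}. For the heights and the diameter of an arbitrary
subsemigroup of $\BB_n$, we know of no earlier published bounds that essentially
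improve on $2^{\Omega(n)}$ and $2^{n^2}$.

We show that all four quantities have worst case $2^{n^2/8+o(n^2)}$. The constant
has the following explanation. The columns of a relation are preordered by
inclusion, and by a theorem of Kleitman and Rothschild~\cite{KlR70}, a preorder
on $n$ points carries about $n^2/4$ bits. We prove that a position in an
irredundant product is nearly determined by each of two \emph{disjoint} parts of
this preorder. One of these parts carries at most about $n^2/8$ bits. The
matching construction uses both parts: it has $n/2$ states for storing data,
$n/4$ states for writing it and $n/4$ states for checking it.

The syntactic semigroup of the language of an NFA is a quotient of the
transition semigroup. Upper bounds are therefore strongest for transition
semigroups, and lower bounds are strongest for syntactic semigroups. We prove
both in the stronger form. A semigroup \emph{divides} $\BB_n$ if it is a quotient
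of a subsemigroup of~$\BB_n$.

\begin{theorem}\label{thm:classes}
There is a constant $\delta>0$ such that the following holds for all
sufficiently large~$n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some NFA with $n$ states and two letters has a syntactic semigroup with at
least $2^{2n^2/3-\bigO(n)}$ $\gJ$-classes, and hence at least as many
$\gR$-classes and $\gL$-classes.
\item Every subsemigroup of $\BB_n$ generated by at most $2^{\delta n^2}$
elements has at most $2^{(1-\delta)n^2}$ elements.
\end{enumerate}
\end{theorem}

We do not determine the optimal constant in the exponent of
Theorem~\ref{thm:classes}. In our main result, the constants match.

\begin{theorem}\label{thm:main}
The maximal $\gR$-height, $\gL$-height, $\gJ$-height and diameter of a
subsemigroup of $\BB_n$ are all $2^{n^2/8+o(n^2)}$. More precisely, the following
holds for all sufficiently large~$n$.
\begin{enumerate}[label=\textup{(\alph*)}]
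\item If $S$ divides $\BB_n$, then the three heights of $S$ and its diameter with
respect to any generating set are at most $2^{n^2/8+\bigO(n^{11/6})}$.
\item There are an NFA with $n$ states and two letters, and a word $w$ of length
at least $2^{n^2/8-\bigO(n\log^2 n)}$, such that no other word is syntactically
equivalent to~$w$. The three heights and the diameter of both the syntactic
semigroup and the transition semigroup are at least~$\abs{w}$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

Logarithms are binary, and $\varepsilon$ is the empty word. Relations are
composed from left to right. For a relation $x$ on $Q$, we call
$p\cdot x=\{q\mid (p,q)\in x\}$ the \emph{row} of $p$ and
$x[q]=\{p\mid (p,q)\in x\}$ the \emph{column} of~$q$. Then
\begin{equation}\label{eq:column}
 (xy)[q]=\bigcup_{p\in y[q]}x[p].
\end{equation}
Transposition is an isomorphism between $\BB_n$ and its opposite. An NFA may have
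several initial states. Two words $u,v$ are \emph{syntactically equivalent} for
an NFA, written $u\equiv v$, if $xuz$ and $xvz$ are either both accepted or both
rejected, for all words $x,z$. The syntactic semigroup consists of the classes of
nonempty words. Adding isolated states does not change it, so in lower bounds it
suffices to use at most $n$ states.

The first proposition is a slightly weakened form of a result of Brookes and
Miller~\cite{BM24}.

\begin{proposition}\label{prop:J}
The $\gJ$-height of a finite semigroup is less than the sum of its $\gR$-height
and its $\gL$-height.
\end{proposition}
\begin{proof}
Let $s_1>_\gJ\dots>_\gJ s_\ell$ with $s_{i+1}=u_is_iv_i$. Put
$l_i=u_{i-1}\cdots u_1s_1$ and $r_i=s_1v_1\cdots v_{i-1}$. These sequences are
weakly descending for $\le_\gL$ and $\le_\gR$, respectively. If $l_i=xl_{i+1}$
and $r_i=r_{i+1}z$ with $x,z\in S^1$, then $s_i=xs_{i+1}z$, which is impossible.
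So in each of the $\ell-1$ steps, one of the two sequences descends strictly.
\end{proof}

Given a morphism from $\Sigma^+$ onto a finite semigroup $S$, we call a word
\emph{rigid} if no other word has the same image.

\begin{proposition}\label{prop:rigid}
If $w$ is rigid, then the three heights of $S$ and its diameter with respect to
$\Sigma$ are at least~$\abs{w}$.
\end{proposition}
\begin{proof}
The claim on the diameter is clear. Every nonempty factor $u$ of $w$ is rigid,
since replacing $u$ by another word with the same image would preserve the image
of~$w$. If $u'$ is longer than $u$, then the image of $u$ cannot be $\le_\gJ$ the
image of $u'$, for otherwise it would be represented by a word $xu'z\ne u$. Hence
the nonempty prefixes of $w$ give a strict chain for $\le_\gR$ and for
$\le_\gJ$, and the nonempty suffixes give one for~$\le_\gL$.
\end{proof}

Our constructions use three kinds of elementary relations. For distinct states
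$p,q$, let $\swap(p,q)$ be the transposition of $p$ and $q$, let $\add(p,q)$ be
the identity together with the pair $(p,q)$, and let $\del(p)$ be the identity
without the pair $(p,p)$. On $Q=\ZZ_\nu\cup\{\infty\}$, let $\rho$ be the
permutation which fixes $\infty$ and maps $p\in\ZZ_\nu$ to $p+1$. We put
\[
 \gamma_0=1,\quad \gamma_1=\swap(0,\infty),\quad \gamma_2=\add(0,\infty),\quad
 \gamma_3=\del(\infty),\quad
 \Gamma=\{\gamma_0,\gamma_1,\gamma_2,\gamma_3,\rho\}.
\]
For distinct $p,q\in\{0,\dots,\nu-1\}$ we have
\begin{equation}\label{eq:macros}
\begin{gathered}
 \swap(p,\infty)=\rho^{\nu-p}\gamma_1\rho^{p},\qquad
 \add(p,\infty)=\rho^{\nu-p}\gamma_2\rho^{p},\\
 \add(p,q)=\swap(q,\infty)\,\add(p,\infty)\,\swap(q,\infty).
\end{gathered}
\end{equation}

The usual reduction to a binary alphabet multiplies the number of states by a
constant, which would destroy the constants in our exponents. The next
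proposition avoids copying the states in~$Q$. It also restricts the admissible
words, and it makes the relevant information visible in the syntactic semigroup.

\begin{proposition}\label{prop:binary}
Let $\Delta$ be a finite ordered alphabet and let $\mu$ be a morphism from
$\Delta^*$ to the relations on $Q=\ZZ_\nu\cup\{\infty\}$ with
$\mu(\Delta)\subseteq\Gamma$. Let $K\subseteq\Delta^*$ be the intersection of the
languages of partial deterministic automata $\autC_1,\dots,\autC_r$, each with
one final state, having $s$ states in total. Then there are an NFA over $\{a,b\}$
with $\nu+\bigO(s(\abs{\Delta}+r))$ states and an injective morphism
$\varphi\colon\Delta^*\to\{a,b\}^*$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\iota\in\Delta$ we have $\varphi(\iota)\in a^{e(\iota)}b^+$, where
$e(\iota)\ge1$ increases strictly with~$\iota$.
\item If $u\in K$ and $w\equiv\varphi(u)$, then $w=\varphi(u')$ for some
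$u'\in K$ with $\mu(u')=\mu(u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Repeating an automaton if necessary, we assume $r\ge2$. We enlarge $\Delta$ to an
alphabet $\Delta'$ by two kinds of letters. For $1\le j\le r$, the letter $\pi_j$
has $\mu(\pi_j)=\gamma_3$, acts as the identity in $\autC_j$, and is undefined in
the other automata. For $\gamma\in\Gamma$, the letter $\hat\gamma$ has
$\mu(\hat\gamma)=\gamma$ and is undefined in all the automata.

The first component of the NFA has the states $Q\cup\{z_2,\dots,z_8\}$. Put
$z_0=0$ and $z_1=\infty$. The letter $a$ permutes $z_0,\dots,z_8$ cyclically in
this order and maps $p\in\ZZ_\nu\setminus\{0\}$ to $-p$. Thus $a^{18}$ acts as
the identity. On $Q$, the letter $b$ acts as the involution $\sigma$ which fixes
$\infty$ and maps $p\in\ZZ_\nu$ to $1-p$. On the remaining states, let
\[
 z_{2j}\cdot b=0\cdot\gamma_j\sigma,\qquad
 z_{2j+1}\cdot b=\infty\cdot\gamma_j\sigma\qquad(1\le j\le3),\qquad
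 z_8\cdot b=\emptyset .
\]
Starting from a state in $Q$, the word $a^9b$ acts as $\rho$, and the word
$a^{2j}b^2$ acts as $\gamma_j$ for $0\le j\le3$. Number the letters of $\Delta'$
as $\iota_1,\iota_2,\dots$, respecting the order of $\Delta$, and define
\[
 \varphi(\iota_i)=
 \begin{cases}
  a^{18i+9}b&\text{if }\mu(\iota_i)=\rho,\\
  a^{18i+2j}b^2&\text{if }\mu(\iota_i)=\gamma_j.
 \end{cases}
\]
These words form a prefix code and satisfy~(i). Moreover,
$q\cdot\varphi(u)=q\cdot\mu(u)$ for all $q\in Q$ and $u\in\Delta'^*$.

For each $\autC_j$ we add a component whose states are the pairs $(q,v)$, where
$q$ is a state of $\autC_j$ and $v$ is a proper prefix of a code word. There are
$\bigO(\abs{\Delta}+r)$ such prefixes. A letter $c\in\{a,b\}$ leads from $(q,v)$
to $(q,vc)$ if $vc$ is again a proper prefix. It leads to
$(q\cdot\iota,\varepsilon)$ if $vc=\varphi(\iota)$ and $q\cdot\iota$ is defined.
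There are no other transitions. The initial states of the NFA are $\infty$ and
the pairs $(q,\varepsilon)$ with $q$ initial in some~$\autC_j$. The final states
are $\infty$ and the pairs $(q,\varepsilon)$ with $q$ final in some~$\autC_j$.

Let $u\in K$ and $w\equiv\varphi(u)$. After reading $\varphi(\pi_j)$, only the
initial state of the component of $\autC_j$ is occupied. The word
$\varphi(\pi_j)\varphi(u)$ is accepted, and so is $\varphi(\pi_j)w$. Hence
$w=\varphi(u')$ for a word $u'\in\Delta'^*$ accepted by~$\autC_j$. As $\varphi$
is injective, $u'$ does not depend on~$j$. Each new letter is undefined in at
least one automaton, so $u'\in K$.

Finally, let $p,q\in Q$. Since $\rho$ and $\gamma_1$ generate all permutations of
$Q$, there are nonempty words $x,z$ in the letters $\hat\gamma$ such that
$\mu(x)$ and $\mu(z)$ are permutations taking $\infty$ to $p$ and $q$ to
$\infty$, respectively. For $v\in\Delta^*$, the word $\varphi(xvz)$ is accepted
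if and only if $(p,q)\in\mu(v)$. Therefore $\mu(u')=\mu(u)$.
\end{proof}

\section{Bounds for the Number of Classes}

By~\eqref{eq:column}, multiplication by $\add(p,q)$ on the right adds column $p$
to column~$q$. In a suitable order, these operations can set two thirds of all
entries independently.

\begin{proposition}\label{prop:twothirds}
The relations $\add(p,q)$ on $\nu$ states generate a monoid with at least
$2^{2\nu^2/3-\bigO(\nu)}$ elements.
\end{proposition}
\begin{proof}
Let $k=\lfloor2\nu/3\rfloor$. Split the states into $p_1,\dots,p_k$ and a set $W$
of size $\nu-k$. Choose arbitrary sets $X_j\subseteq W\cup\{p_1,\dots,p_{j-1}\}$
and $Y_j\subseteq W$ for $1\le j\le k$. Starting with the identity, perform
rounds $j=1,\dots,k$. In round $j$, first add column $p_j$ to every column in
$X_j$, and then add every column in $Y_j$ to column~$p_j$.

At the start of round $j$, column $p_j$ is still $\{p_j\}$. At its end, the
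column of $q\in W$ is $\{q\}\cup\{p_i\mid i\le j,\ q\in X_i\}$. So column $p_j$
receives $Y_j$ and some of $p_1,\dots,p_j$ in round~$j$. In a later round $i$, it
receives $p_i$ if $p_j\in X_i$, and nothing else. The final relation $x$ thus
satisfies
\[
 Y_j=x[p_j]\cap W,\qquad X_j=(p_j\cdot x)\cap(W\cup\{p_1,\dots,p_{j-1}\}).
\]
Hence we obtain $2^{2k(\nu-k)+k(k-1)/2}$ different relations.
\end{proof}

To separate these elements into different $\gJ$-classes, we enclose them between
two markers, as in~\cite{FK17}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}\,\textup{(a)}]
Apply Proposition~\ref{prop:binary} with $\Delta=\Gamma\cup\{\#\}$ and
$K=\#\Gamma^*\#$. Here $\#$ is the largest letter, $\mu(\#)=1$, and
$\mu(\gamma)=\gamma$ for $\gamma\in\Gamma$. The NFA has $\nu+\bigO(1)$ states.

Let $u,v\in K$ and suppose that $\varphi(u)\equiv x\varphi(v)z$. By~(ii), we have
$x\varphi(v)z=\varphi(u')$ with $u'\in K$ and $\mu(u')=\mu(u)$. By~(i), the word
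$\varphi(\#)$ occurs in $\varphi(u')$ only as a prefix and as a suffix. It
already occurs twice in $\varphi(v)$, so $x=z=\varepsilon$. Hence $v=u'$ and
$\mu(v)=\mu(u)$. The syntactic semigroup therefore has at least $\abs{\mu(K)}$
$\gJ$-classes. The claim follows from~\eqref{eq:macros} and
Proposition~\ref{prop:twothirds}.
\end{proof}

For the upper bound we use Hoeffding's inequality: among $m$ independent events
of probability $p$, the fraction that occurs deviates from $p$ by at least $\xi$
in a given direction with probability at most $e^{-2\xi^2m}$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}\,\textup{(b)}]
Fix $0<\theta\le1/20$ with $4H(\theta)\le0.01$, where $H$ is the binary entropy
function, and let $\delta=\theta^4$. A set of states is \emph{small} if it has
fewer than $\theta n$ elements. There are at most $2^{H(\theta)n}$ small sets. A
relation is \emph{balanced} if its density on $I\times J$ lies in
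$[1/2-\theta,1/2+\theta]$ whenever neither $I$ nor $J$ is small. By Hoeffding's
inequality, at most $2^{(1-2\delta)n^2+2n+1}$ relations are not balanced.

Let $M=g_1\cdots g_\ell$ be a balanced product of generators. Put
$x_t=g_1\cdots g_t$ and $y_t=g_{t+1}\cdots g_\ell$, and let $P_t$ be the set of
states $p$ for which $x_t[p]$ is not small. Since
$x_t[p]\times(p\cdot y_t)\subseteq M$, the row $p\cdot y_t$ is small for
$p\in P_t$. We have $P_0=\emptyset$, and $\abs{P_\ell}>n/2$ because $M$ is
balanced. Choose $t$ with $\abs{P_t}\le n/2<\abs{P_{t+1}}$. The sets $A=P_t$ and
$B=Q\setminus P_{t+1}$ have at most $n/2$ elements each. Define
\begin{align*}
 X&=x_t\cap(Q\times A), & x'&=x_t\setminus X, & u&=y_t\cap(A\times Q),\\
 Y&=y_{t+1}\cap(B\times Q), & y'&=y_{t+1}\setminus Y, & v&=x_{t+1}\cap(Q\times B).
\end{align*}
A path visits $A$ at time $t$, or visits $B$ at time $t+1$, or does neither.
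Hence
\[
 M=Xu\;\cup\;vY\;\cup\;x'g_{t+1}y'.
\]
All columns of $x'$ and $v$ are small, and so are all rows of $y'$ and~$u$. So
there are at most $2^{(\delta+0.01)n^2+2n}$ possibilities for the tuple
$(g_{t+1},A,B,x',y',u,v)$. We claim that each tuple gives rise to at most
$2^{0.98n^2}$ balanced relations~$M$.

View $u$ and $v$ as bipartite graphs, and let $\alpha,\beta\le n/2$ be the sizes
of their maximum matchings. By K\H{o}nig's theorem, there are sets $A'\subseteq A$
and $C'\subseteq Q$ with $\abs{A'}+\abs{C'}=\alpha$ such that $u[q]\subseteq A'$
for all $q\notin C'$. Then $Xu$ is determined by the columns of $X$ in $A'$ and
the columns of $Xu$ in~$C'$. It therefore takes at most $2^{\alpha n}$ values.
Symmetrically, $vY$ takes at most $2^{\beta n}$ values. This proves the claim if
$\min(\alpha,\beta)\le0.48n$.

Otherwise, take matchings $\{(p_j,j)\mid j\in J\}\subseteq u$ and
$\{(i,q_i)\mid i\in I\}\subseteq v$ with $\abs{I},\abs{J}>0.48n$. A pair
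$(i,j)\in I\times J$ belongs to $M$ whenever $(i,p_j)\in X$ or $(q_i,j)\in Y$.
For uniformly random $X\subseteq Q\times A$ and $Y\subseteq B\times Q$, these
$\abs{I}\abs{J}$ events are independent and have probability~$3/4$. If $M$ is
balanced, at most a fraction $0.55$ of them occurs. This has probability at most
$\exp(-2\cdot0.2^2\cdot0.48^2n^2)\le2^{-0.02n^2}$. As there are at most $2^{n^2}$
pairs $(X,Y)$, the claim follows.

Altogether, the semigroup has at most
$2^{(1-2\delta)n^2+2n+1}+2^{(0.99+\delta)n^2+2n}$ elements, which is at most
$2^{(1-\delta)n^2}$ for large~$n$.
\end{proof}

\section{Bounds for the Length of Chains}

We begin with the upper bound. Fix relations $g_1,\dots,g_\ell$ on a set $Q$ of
$n$ states, and write
\[
 g_{s,t}=g_{s+1}\cdots g_t,\qquad x_t=g_1\cdots g_t,
\]
where $g_{t,t}$ is the identity. The numbers $1,\dots,\ell$ are called
\emph{positions}. A \emph{repetition} consists of positions $t_0<t_1<t_2<t_3$
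such that
\begin{equation}\label{eq:repetition}
 x_{t_0}\,g_{t_1,t_2}\;=\;x_{t_2}\;=\;x_{t_3}\,g_{t_1,t_2}.
\end{equation}
The first equation shortens the product, and the second one shows that
$x_{t_2}\le_\gR x_{t_3}$. Our goal is to find a repetition in every long
sequence.

Each position $t$ defines a preorder on $Q$ by
\[
 p\preceq_t q\iff x_t[p]\subseteq x_t[q].
\]
A pair $(p,q)$ is \emph{undecided} on a set $T$ of positions if $p\preceq_tq$
holds for some but not for all $t\in T$.

\subsection{Threads and Repetitions}

The same preorder can belong to many different relations. The first lemma shows
that, nevertheless, a part of the preorder suffices to force a repetition.

\begin{lemma}\label{lem:threads}
Let $T$ be a set of positions and let $F\subseteq Q$. Suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $y\in F$, the column $C_y=x_t[y]$ is the same for all $t\in T$;
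\item for each $y\in F$ and all $s<t$ in $T$, there is $y'\in F$ with
$C_{y'}=C_y$ and $(y',y)\in g_{s,t}$;
\item no pair in $(Q\setminus F)\times Q$ is undecided on $T$.
\end{enumerate}
If $\abs{T}\ge4(n+1)^{2(n-\abs{F})}$, then $T$ contains a repetition.
\end{lemma}
\begin{proof}
We use induction on $n-\abs{F}$. Let $s_0<s_1<\dots<s_{m+1}$ be the elements of
$T$, so that $m\ge2$. A \emph{thread} is a sequence of states $(p_1,\dots,p_m)$
with $(p_i,p_{i+1})\in g_{s_i,s_{i+1}}$ for $1\le i<m$. By~\eqref{eq:column},
every thread satisfies
\begin{equation}\label{eq:monotone}
 x_{s_1}[p_1]\subseteq x_{s_2}[p_2]\subseteq\dots\subseteq x_{s_m}[p_m].
\end{equation}

Suppose first that some thread avoids $F$; in particular, $\abs{F}<n$. Along this
thread, the pair $(p_i,x_{s_i}[p_i])$ takes at most $n(n+1)$ values,
by~\eqref{eq:monotone}. Let $(y,C)$ be the most frequent value and let $T'$ be
the set of positions $s_i$ at which it is taken. Then
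\[
 \abs{T'}\ge\frac{\abs{T}-2}{n(n+1)}\ge4(n+1)^{2(n-\abs{F}-1)}.
\]
We have $x_t[y]=C$ for $t\in T'$, and $(y,y)\in g_{s,t}$ for all $s<t$ in~$T'$.
So (i)--(iii) hold for $T'$ and $F\cup\{y\}$, and the induction hypothesis
applies.

Now suppose that every thread meets~$F$. Let $v=g_{s_1,s_m}$. Then $(p,q)\in v$
if and only if some thread begins with $p$ and ends with~$q$. Let $F_q$ be the
set of states in $F$ which occur in a thread ending with~$q$. We claim that
\begin{equation}\label{eq:forget}
 (x_tv)[q]=\bigcup_{y\in F_q}C_y\qquad\text{for all }t\in T\text{ and }q\in Q.
\end{equation}
For the inclusion from left to right, let $(p,q)\in v$. A thread from $p$ to $q$
contains some $y\in F_q$. By~\eqref{eq:monotone} and~(i), we have
$x_{s_1}[p]\subseteq C_y=x_{s_1}[y]$, that is, $p\preceq_{s_1}y$. The pair
$(p,y)$ is not undecided on $T$: this follows from~(i) if $p\in F$, and
from~(iii) otherwise. Hence $x_t[p]\subseteq C_y$.

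For the other inclusion, let $y=p_i\in F$ occur in a thread ending with~$q$.
There is $y'\in F$ with $C_{y'}=C_y$ and $(y',y)\in g_{s_1,s_i}$: take $y'=y$ if
$i=1$, and use~(ii) otherwise. Then $(y',q)\in v$, and so
$C_y=x_t[y']\subseteq(x_tv)[q]$.

By~\eqref{eq:forget}, the relation $x_tv$ does not depend on $t\in T$. For
$t=s_1$ it equals $x_{s_m}$. Thus $s_0<s_1<s_m<s_{m+1}$ is a repetition.
\end{proof}

\subsection{Families of Preorders}

Knowing the number of preorders is not enough for our purpose, because we have
to charge the information to individual pairs. The statement we need is a
container theorem in the sense of~\cite{BMS15,ST15}; see~\cite{FOU18} for general
results of this kind on hereditary properties. We give a direct proof with an
explicit error term. It starts by passing to a well-spread subfamily, a device
familiar from work on sunflowers~\cite{ALWZ21}.

\begin{lemma}\label{lem:containers}
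Let $n$ be sufficiently large. Every nonempty set $T$ of positions has a subset
$T'$ with $\abs{T'}\ge n^{-n}2^{-n^{11/6}}\abs{T}$ on which at most
$n^2/4+n^{11/6}$ pairs are undecided.
\end{lemma}
\begin{proof}
For each $t\in T$ there is a map $\lambda\colon Q\to\{1,\dots,n\}$ such that
$p\preceq_tq$ implies $\lambda(p)\le\lambda(q)$, and such that
$\lambda(p)=\lambda(q)$ holds exactly when $p\preceq_tq\preceq_tp$. One such map
works for a set $T_0$ of at least $n^{-n}\abs{T}$ positions. For $U\subseteq T_0$,
let $V(U)$ be the set of pairs undecided on~$U$. Every such pair $(p,q)$
satisfies $\lambda(p)<\lambda(q)$.

Let $\eta=n^{-1/6}$. Choose a nonempty set $T'\subseteq T_0$ which maximizes
$\abs{T'}\,2^{-\eta\abs{V(T')}}$, and put $V=V(T')$. Comparison with $T_0$ gives
$\abs{T'}\ge2^{-\eta n^2}\abs{T_0}$, as required. Comparison with subsets of $T'$
gives
\begin{equation}\label{eq:spread}
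 \abs{U}\le2^{-\eta\abs{V\setminus V(U)}}\,\abs{T'}\qquad\text{for all }U\subseteq T'.
\end{equation}
Assume that $\abs{V}>(1/4+\eta)n^2$. We will contradict~\eqref{eq:spread}.

Regard $V$ as an undirected graph. An edge $pq$ lies in at least
$\deg p+\deg q-n$ triangles. Summing over the edges and using the
Cauchy--Schwarz inequality, we find at least
$\abs{V}(4\abs{V}-n^2)/(3n)\ge\eta n^3/3$ triangles. Each triangle has a middle
vertex with respect to~$\lambda$. So there are a state $z$ and a set $G$ of at
least $\eta n^2/3$ pairs $(p,q)$ such that $(p,z)$, $(z,q)$ and $(p,q)$ all lie
in~$V$.

Let $d=\lfloor\eta n/6\rfloor$. At least $d$ states are the first component of at
least $d$ pairs of $G$, since otherwise $\abs{G}<2dn\le\eta n^2/3$. Choose a set
$P$ of $d$ such states, and for each $p\in P$ a set $N_p$ of $d$ states with
$\{p\}\times N_p\subseteq G$. Consider the $d+1$ sets
\[
 P\times\{z\}\qquad\text{and}\qquad\{z\}\times N_p\quad(p\in P),
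\]
each of which consists of $d$ pairs from~$V$. Let
$c=\lfloor\eta d/(2\log n)\rfloor$. Call $t\in T'$ \emph{good} if $\preceq_t$
contains at least $c$ pairs from each of these sets.

Each of the sets has at most $n^c$ subsets with fewer than $c$ elements.
By~\eqref{eq:spread}, each subset is the intersection of the set with $\preceq_t$
for at most $2^{-\eta d}\abs{T'}$ positions $t\in T'$. The fraction of positions
which are not good is therefore at most
\[
 (d+1)\,n^c\,2^{-\eta d}\le(d+1)\,2^{-\eta d/2}\le1/2 .
\]
At most $n-1$ pairs of $V$ involve~$z$. Hence there is a set $U$ of at least
$2^{-n}\abs{T'}$ good positions on which none of these pairs is undecided. Then
at least $c^2$ pairs $(p,q)\in G$ satisfy $p\preceq_tz\preceq_tq$ for all
$t\in U$. By transitivity, they lie in $V\setminus V(U)$. Now~\eqref{eq:spread}
yields $\eta c^2\le n$. But $\eta c^2\in\Theta(n^{7/6}/\log^2n)$, which is a
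contradiction for large~$n$.
\end{proof}

\subsection{The Upper Bound}

The \emph{column space} of a relation is the set of all unions of its columns,
including the empty union. A member of the column space is \emph{irreducible} if
it is not a union of strictly smaller members. Every irreducible member is a
column, and every member is the union of the irreducible members it contains.

\begin{proposition}\label{prop:upper}
Let $n$ be sufficiently large and let $N(n)=2^{n^2/8+2n^{11/6}}$. Every sequence
$g_1,\dots,g_\ell$ in $\BB_n$ with $\ell\ge N(n)$ has a repetition.
\end{proposition}
\begin{proof}
Starting with the set $T$ of all positions, we shrink $T$ in three steps.

By~\eqref{eq:column}, the column spaces of $x_1,x_2,\dots$ form a descending
chain, so at most $2^n$ different ones occur. We keep the positions with the most
frequent column space~$\Lambda$. It has at most $n$ irreducible members. For each
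remaining $t$, record for every state $q$ which irreducible member equals
$x_t[q]$, if any. There are at most $(n+1)^n$ possible records, and we keep the
positions with the most frequent one. Now the set $F$ of states with an
irreducible column is the same for all $t\in T$, and so are the columns of these
states.

Second, we apply Lemma~\ref{lem:containers}. Afterwards, the set $V$ of undecided
pairs has at most $n^2/4+n^{11/6}$ elements.

Third, consider the disjoint sets
\[
 V_1=V\cap\bigl(F\times(Q\setminus F)\bigr),\qquad
 V_2=V\cap\bigl((Q\setminus F)\times Q\bigr).
\]
One of them, say $V_i$, has at most $n^2/8+n^{11/6}/2$ elements. We keep the
positions $t$ for which the intersection of $\preceq_t$ with $V_i$ takes its most
frequent value. In the end, for large $n$,
\[
 \abs{T}\ \ge\ \frac{N(n)}{2^n\,(n+1)^n\,n^n\,2^{n^{11/6}}\,2^{n^2/8+n^{11/6}/2}}
 \ \ge\ 4(n+1)^{2n}.
\]

If $i=1$, then no pair in $F\times(Q\setminus F)$ is undecided on~$T$. For
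$q\notin F$, the column $x_t[q]$ is the union of the columns $x_t[p]$ with
$p\in F$ and $p\preceq_tq$. So $x_t$ is the same for all $t\in T$, and any four
positions of $T$ form a repetition.

If $i=2$, then conditions (i) and~(iii) of Lemma~\ref{lem:threads} hold. To
verify~(ii), let $y\in F$ and let $s<t$ be in~$T$. The irreducible set $x_t[y]$
is the union of the sets $x_s[p]\in\Lambda$ with $(p,y)\in g_{s,t}$. It must
equal one of them, say $x_s[y']$, and then $y'\in F$. The lemma now provides a
repetition.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $n$ be sufficiently large and let $S$ divide $\BB_n$. The $\gR$-height, the
$\gL$-height and the diameter of $S$ with respect to any generating set are less
than $N(n)$. The $\gJ$-height is less than $2N(n)$.
\end{corollary}
\begin{proof}
By choosing preimages in $\BB_n$, we see that every sequence $g_1,\dots,g_\ell$
in $S$ with $\ell\ge N(n)$ has positions $t_0<t_1<t_2<t_3$
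satisfying~\eqref{eq:repetition} in~$S$. By the first equation, deleting
$g_{t_0+1},\dots,g_{t_1}$ does not change the product. This bounds the diameter.

Given $s_1>_\gR\dots>_\gR s_\ell$, put $g_1=s_1$ and choose $g_t\in S$ with
$s_t=s_{t-1}g_t$. Then $x_t=s_t$. If $\ell\ge N(n)$, the second equation gives
$s_{t_2}\le_\gR s_{t_3}$, a contradiction. The opposite of $S$ divides $\BB_n$ as
well, which bounds the $\gL$-height. Proposition~\ref{prop:J} completes the
proof.
\end{proof}

\subsection{Lower Bounds over a Growing Alphabet}

The token machines of~\cite{FK17}, like the automata of~\cite{Pan15}, step
through an antichain of sets of states, and every wrong instruction causes
permanent damage. We follow this idea, but step through an antichain of
\emph{matrices}. The new ingredient is a relation which checks one matrix and
writes another.

Take states $c_1,\dots,c_k$, $d_1,\dots,d_m$ and $e_1,\dots,e_k$. A
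\emph{configuration} is a subset of $\{1,\dots,k\}\times\{1,\dots,m\}$. For
configurations $A$ and $B$, let $f_{A,B}$ consist of
\begin{itemize}
\item the loops $(c_i,c_i)$ and $(e_i,e_i)$ for all $i$,
\item the pairs $(d_j,e_i)$ with $(i,j)\notin A$, and
\item the pairs $(c_i,d_j)$ with $(i,j)\in B$.
\end{itemize}

\begin{lemma}\label{lem:product}
Let $f=f_{A_1,B_1}\cdots f_{A_\ell,B_\ell}$ with $\ell\ge1$. Then $f$ determines
$A_1$ and~$B_\ell$. Moreover, $f$ contains none of the pairs $(c_i,e_i)$ if and
only if $B_t\subseteq A_{t+1}$ for all $t<\ell$.
\end{lemma}
\begin{proof}
A path cannot leave a state $e_i$, and it must leave a state $d_j$ immediately
for some~$e_i$. Hence $(d_j,e_i)\in f$ if and only if $(i,j)\notin A_1$, and
$(c_i,d_j)\in f$ if and only if $(i,j)\in B_\ell$. A path from $c_i$ to $e_i$
enters some $d_j$ in a step $t<\ell$ and leaves it in step $t+1$. This is
possible exactly if $(i,j)\in B_t\setminus A_{t+1}$.
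\end{proof}

Let $R_0,\dots,R_L$ be an enumeration of the configurations with exactly
$\lfloor km/2\rfloor$ elements. Then $L+1\ge2^{km}/(km+1)$. Write
$f_t=f_{R_{t-1},R_t}$ for $1\le t\le L$.

\begin{lemma}\label{lem:unique}
If $f_{t_1}\cdots f_{t_\ell}=f_1\cdots f_L$, then
$(t_1,\dots,t_\ell)=(1,\dots,L)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:product} to both sides. We obtain $t_1=1$ and $t_\ell=L$,
as well as $R_{t_s}\subseteq R_{t_{s+1}-1}$ for all $s<\ell$. The configurations
have equal size, so $t_{s+1}=t_s+1$.
\end{proof}

\begin{theorem}\label{thm:growing}
Some subsemigroup of $\BB_n$ has $\gR$-height, $\gL$-height, $\gJ$-height and
diameter in $\Omega(2^{n^2/8}/n^2)$.
\end{theorem}
\begin{proof}
Let $k$ be an integer nearest to $n/4$ and let $m=n-2k$. Then
$km=n^2/8-2(k-n/4)^2\ge n^2/8-1/2$. By Lemma~\ref{lem:unique}, the word
$f_1\cdots f_L$ is rigid over the generators $f_1,\dots,f_L$. Now apply
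Proposition~\ref{prop:rigid}.
\end{proof}

\subsection{Programs and Counters}

To replace the generators $f_t$ by words over a small alphabet, we let a program
spell them out. The program has far too little memory to store a configuration,
but it can guess one bit by bit. Describing its runs by an intersection of small
automata is a classical technique of Kozen~\cite{Koz77}.

A \emph{program} consists of a finite directed multigraph, a start vertex and a
finite set of one-bit variables. Each edge is labeled by a variable, an old
value, a new value and an \emph{output} from~$\Gamma$. The edge can be taken only
if the variable has the old value, and it assigns the new value. A \emph{run} is
a walk which obeys these rules and which begins and ends at the start vertex with
all variables equal to zero. Let $\Delta$ be the set of edges and let
$\mu(\iota)$ be the output of the edge~$\iota$. The set $K\subseteq\Delta^*$ of
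runs is an intersection of languages of partial deterministic automata, each with
one final state. One automaton follows the current vertex, and for each variable
there is an automaton with two states.

From now on, let $m=2k$ and $\nu=4k$. We identify the states $c_i$, $d_j$
and~$e_i$, in this order, with the elements of~$\ZZ_\nu$. The state $\infty$
serves as a buffer. We write a configuration as a bit string of length $2k^2$,
listing the pairs $(i,j)$ by increasing $j$, and for equal $j$ by increasing~$i$.
The enumeration $R_0,\dots,R_L$ is taken to be lexicographic.

\begin{lemma}\label{lem:program}
There are a program with $\bigO(\log k)$ vertices, edges and variables, and words
$u_1,\dots,u_L\in\Delta^+$, such that $K=\{u_1,\dots,u_L\}^*$ and
$q\cdot\mu(u_t)=q\cdot f_t$ for all $q\in\ZZ_\nu$ and $1\le t\le L$.
\end{lemma}
\begin{proof}
Between two consecutive visits to the start vertex, the program performs the
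following procedure.
\begin{enumerate}
\item For $j=1,\dots,m$, do the following.
 \begin{enumerate}
 \item For $i=1,\dots,k$, guess whether $(i,j)\in A$ and whether $(i,j)\in B$.
 If $(i,j)\notin A$, output $\add(d_j,e_i)$. If $(i,j)\in B$, output
 $\add(c_i,\infty)$.
 \item Output $\swap(d_j,\infty)$ and then $\del(\infty)$.
 \end{enumerate}
\item Block unless both guessed strings have exactly $k^2$ ones and, for some
string $p$, we have $A\in p\,0\,1^*0^*$ and $B\in p\,1\,0^*1^*$.
\item Reset all variables to zero and return to the start vertex.
\end{enumerate}
The outputs are written as words over $\Gamma$ according to~\eqref{eq:macros},
and all other edges output the identity. The guesses are not stored. Instead, the
condition in step~2 is evaluated during step~1 by two counters and a fixed
deterministic automaton reading pairs of bits.

The procedure has constantly many statements, and constantly many integer
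variables with values at most $\bigO(k^2)$. These include loop counters for the
powers of~$\rho$. Store the integers in binary. An assignment, an increment or a
comparison can then be carried out deterministically, one bit after another,
using $\bigO(\log k)$ edges. This gives a program of the required size in which
an execution of the procedure is uniquely determined by the guessed pair $(A,B)$.

Among the strings with $k^2$ ones, the condition in step~2 says that $A$ is the
last one with prefix $p0$ and that $B$ is the first one with prefix~$p1$. This
holds for some $p$ if and only if $(A,B)=(R_{t-1},R_t)$ for some~$t$. Let $u_t$
be the corresponding execution. Then $K=\{u_1,\dots,u_L\}^*$.

It remains to compute the action on~$\ZZ_\nu$. The output of round $j$ maps $d_j$
to $\{e_i\mid(i,j)\notin A\}$. If $(i,j)\in B$, then part~(a) maps $c_i$ to
$\{c_i,\infty\}$, and part~(b) turns this set into $\{c_i,d_j\}$. All other
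states of $\ZZ_\nu$ are fixed in this round. In particular, $d_j$ is fixed in all
other rounds. So the $m$ rounds together act as~$f_{A,B}$.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(a) is Corollary~\ref{cor:upper}. For part~(b), apply
Proposition~\ref{prop:binary} to the runs of the program from
Lemma~\ref{lem:program}. The parameters $\abs{\Delta}$, $r$ and $s$ are all in
$\bigO(\log k)$, so we obtain an NFA over $\{a,b\}$ with $4k+\bigO(\log^2k)$
states. We can therefore choose $k=n/4-\bigO(\log^2n)$ such that it has at most
$n$ states.

Let $u=u_1\cdots u_L$ and $w=\varphi(u)$. Then
\[
 \abs{w}\ \ge\ L\ \ge\ \frac{2^{2k^2}}{2k^2+1}-1\ \ge\ 2^{n^2/8-\bigO(n\log^2n)}.
\]
Suppose that $w'\equiv w$. By Proposition~\ref{prop:binary}, we have
$w'=\varphi(u')$ for some $u'\in K$ with $\mu(u')=\mu(u)$. Write
$u'=u_{t_1}\cdots u_{t_\ell}$. Restricting $\mu(u')$ and $\mu(u)$ to $\ZZ_\nu$
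gives $f_{t_1}\cdots f_{t_\ell}=f_1\cdots f_L$; in particular, $\ell\ge1$, since
the right-hand side is not the identity. Lemma~\ref{lem:unique} yields $u'=u$,
and hence $w'=w$.

Thus $w$ is rigid for the syntactic semigroup, and consequently also for the
transition semigroup. Proposition~\ref{prop:rigid} gives the lower bounds on the
heights and on the diameter.
\end{proof}

\end{document}
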